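\documentclass[12pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sig}{\Sigma}
\newcommand{\x}{\times}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\PD}{PD}
\def\dfn#1{{\em #1}}

\title[Aspherical Stein fillings]{Aspherical Stein fillings with arbitrarily large \\ Euler characteristic and signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a single contact 3--manifold can have aspherical Stein fillings of unbounded Euler characteristic and of every signature divisible by four. The fillings are cut out of an infinite cyclic cover of a product of two surfaces and then modified by inserting surface bundles.
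\end{abstract}

\maketitle

\section{Introduction}

A \dfn{Stein filling} of a contact 3--manifold $(Y,\xi)$ is a compact Stein domain whose boundary, with its field of complex tangencies, is contactomorphic to $(Y,\xi)$. One would like to know how much of the topology of a filling is controlled by its boundary. Ozbagci and Stipsicz \cite{OS} and Smith \cite{Smith} found contact manifolds with infinitely many Stein fillings. Akhmedov, Etnyre, Mark and Smith \cite{AEMS} found infinitely many homeomorphic, simply connected ones, and asked whether the Euler characteristic $\chi$ and the signature $\sigma$ can take infinitely many values. Baykur and Van Horn-Morris \cite{BV1,BV2} showed that they can, with $\chi\to\infty$ and $\sigma\to-\infty$; see also \cite{BMV,DKP}.

These large fillings are obtained by inserting high powers of one positive word into a monodromy factorization. The repeated vanishing cycles produce many spheres of square $-2$, and where the signature has been computed it decreases. This leaves open whether a filling can grow without acquiring essential spheres, and whether the boundary bounds the signature from above. There are contact manifolds with infinitely many aspherical Stein fillings \cite{Akh}, and even infinitely many contractible ones \cite{HFS}, but we know of no published family of aspherical fillings with unbounded Euler characteristic. Our main result settles both questions.

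\begin{thm}\label{thm:main}
There are a closed connected contact 3--manifold $(Y,\xi)$ and an integer $c>0$ with the following property. For all integers $m\geq 1$ and $j$ with $|j|\leq m$, the manifold $(Y,\xi)$ has infinitely many pairwise homotopy inequivalent aspherical Stein fillings with
\[
\chi=cm \qquad\text{and}\qquad \sigma=4j.
\]
Infinitely many 3--manifolds $Y$ carry such a contact structure.
\end{thm}

The homotopy type of each of these fillings is determined by its fundamental group. The groups are all quotients of the one group $\pi_1(Y)$, and they have finite 2--dimensional classifying spaces with unbounded second Betti number. If we allow $Y$ to be reducible, the Euler characteristic can be prescribed more finely.

\begin{cor}\label{cor:sector}
There are a contact 3--manifold and a constant $C$ such that every pair $(\chi,\sigma)=(4l-1,4j)$ with $l>C(|j|+1)$ is realized by infinitely many homotopy types of its aspherical Stein fillings.
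\end{cor}

The construction has a closed counterpart. By a theorem of Koll\'ar and Matsusaka \cite{KM}, smooth projective surfaces with an ample class $H$ form a bounded family once $H^2$ and $K\cdot H$ are fixed. The symplectic analogue is false \cite{BV2}, and we find that it fails already among surface bundles.

\begin{thm}\label{thm:closed}
There is an integer $\kappa$ such that, for every $j\in\Z$, there are closed aspherical surface bundles over a surface, with signature $4j$ and arbitrarily large Euler characteristic, carrying an integral symplectic form with $[\omega]^2=2$ and $K\cdot[\omega]=\kappa$.
\end{thm}

We start from the map $\Sig\x\Sig\to T^2$ obtained by adding two branched covers $\Sig\to T^2$. Dimca, Papadima and Suciu \cite{DPS} used such maps, with three or more factors, to construct projective groups with exotic finiteness properties. We observe that with two factors the map is a Lefschetz fibration with a smooth section of square zero. The idea of obtaining fillings of a fixed contact manifold from Lefschetz fibrations over a base of positive genus, with a section of fixed square, is due to Baykur and Van Horn-Morris \cite{BV1}. Our fillings are the regions between two levels of a height function on an infinite cyclic cover of the complement of the section. They are 4--dimensional versions of the interlevel sets in the Morse theory of Bestvina and Brady \cite{BB}. Each has two projections: one shows that it is Stein and the other that it is aspherical.

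Our fillings are distinguished by their homology. We do not obtain homeomorphic but non-diffeomorphic aspherical fillings of unbounded size, nor do we determine how large $|\sigma|/\chi$ can be for large aspherical fillings of a fixed contact manifold.

\section{Lefschetz fibrations on products of surfaces}

\subsection{A fibration of $\Sig\x\Sig$ over the torus}
Let $T=\C/(\Z+i\Z)$. We regard a disk about $0\in\C$ of radius less than $1/2$ as a subset of $T$. Fix an even integer $r\geq 2$. Choose $r$ real points in $(-1/100,1/100)$ and join them in pairs by disjoint real segments. Cutting two copies of $T$ along the segments and regluing crosswise gives a holomorphic double branched cover
\[
u=x+iy\colon \Sig\to T, \qquad x,y\colon \Sig\to\R/\Z,
\]
with ramification points $p_1,\dots,p_r$. Set
\[
Q=u^{-1}\{|z|\leq 1/10\}, \qquad P=u^{-1}\{|z|\leq 1/5\}.
\]
On $P$ we treat $u$ as a complex valued function. The surface $Q$ is connected, has genus $d=r/2-1$, and has two boundary circles. Outside $Q$ the cover is trivial. Fix a compact subsurface $V\subset\inte Q$ of genus $d$, with connected boundary, containing all the $p_i$ in its interior.

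Let $a$ be one of the two circles of $\{y=1/2\}$ and let $b$ be one of the two circles of $\{x=1/4\}$. Define
\[
\pi\colon \Sig\x\Sig\to T, \qquad \pi(p,q)=u(p)+u(q).
\]

\begin{lem}\label{lem:product}
The map $\pi$ is a Lefschetz fibration with critical points $(p_i,p_j)$ and connected fibers of genus $2r+1$. The torus $S=a\x b$ is a section of square zero. It has a neighborhood $N\cong T\x D^2$, disjoint from $P\x P$, on which $\pi$ is the projection to $T$.
\end{lem}

\begin{proof}
The map is holomorphic, and is critical exactly where $du$ vanishes at both $p$ and $q$. There it has the form $\text{const}+\zeta_1^2+\zeta_2^2$. (Several critical points may share a fiber.)

A regular fiber $\pi^{-1}(z)$ maps to $T$ by $(p,q)\mapsto u(p)$. This is a $(\Z/2)^2$--cover branched at the $2r$ points $u(p_i)$ and $z-u(p_j)$, with local monodromies $(1,0)$ and $(0,1)$ respectively. So the fiber is connected and has Euler characteristic $-4r$.

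The map $u$ is injective near $a$ and near $b$. The values of $y(p)$, $x(q)$ and $\pi(p,q)$ determine $x(p)$ and $y(q)$. Hence
\[
(p,q)\mapsto \bigl(\pi(p,q),\ y(p)-1/2,\ x(q)-1/4\bigr)
\]
is a diffeomorphism from a neighborhood of $S$ to a neighborhood of $T\x\{0\}$ in $T\x\R^2$. Let $N$ correspond to $T\x D^2$, where $D^2$ is the round disk of radius $1/50$. Since $y(p)$ is close to $1/2$ on $N$, it misses $P\x P$.
\end{proof}

\subsection{Lefschetz fibrations on slabs}
Consider the infinite cyclic cover
\[
\wt X=\{(p,q,h)\in\Sig\x\Sig\x\R \ :\ h\equiv x(p)+x(q) \bmod \Z\}.
\]
The map $\pi$ lifts to $\wt\pi=h+i(y(p)+y(q))\colon \wt X\to\C/i\Z$. Let $\wt N$ be the preimage of $N$. For $m\geq1$ define the \dfn{slab}
\[
W_m=\{1/2\leq h\leq m+1/2\}\setminus\inte\wt N .
\]
It is a Lefschetz fibration over the annulus $A_m=[1/2,m+1/2]\x\R/\Z$, and its fiber has one boundary component.

The preimage of $P\x P$ in $\wt X$ consists of disjoint copies $(P\x P)_k$, $k\in\Z$, on which
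\[
\wt\pi=k+u(p)+u(q).
\]
Since $|u(p)+u(q)|\leq 2/5$, the copies with $1\leq k\leq m$ lie in the interior of $W_m$ and the others are disjoint from $W_m$.

A \dfn{block} is a bundle $\pr\colon Z\to V$ with fiber $V$, whose structure group consists of diffeomorphisms equal to the identity near $\partial V$, together with a trivialization near the boundary of the base. A neighborhood of $\partial Z$ is thus identified with a neighborhood of $\partial(V\x V)$, with $\pr(p,q)=q$. Given blocks $Z_1,\dots,Z_m$, let
\[
W(Z_1,\dots,Z_m)
\]
be the manifold obtained from $W_m$ by replacing $V\x V\subset (P\x P)_k$ with $Z_k$ for each $k$.

\begin{lem}\label{lem:LF}
For any blocks there is a Lefschetz fibration
\[
f\colon W(Z_1,\dots,Z_m)\to A_m
\]
that agrees with $\wt\pi$ outside the modified copies of $P\x P$. It has exactly $mr^2$ critical points, which lie on distinct fibers, and all its vanishing cycles are non-separating.
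\end{lem}

\begin{proof}
We make the summand $u(p)$ so small on $Q\x Q$ that twisting the first factor creates no critical points.

Choose $\epsilon>0$ so that the sets $D_j=u^{-1}\{|z-u(p_j)|\leq\epsilon\}$ are disjoint disks in $\inte V$. On $D_j$ there is a holomorphic coordinate $\zeta$ with $u=u(p_j)+\zeta^2$. Trivialize $Z_k$, within its structure group, over a neighborhood of each $D_j$. A partition of unity gives a smooth function $U_k\colon Z_k\to\C$ that equals $u(p)$ near $\partial Z_k$ and on each $\pr^{-1}(D_j)=V\x D_j$.

Let $s_\tau$, $0<\tau\leq1$, be a smooth family of radial diffeomorphisms of $\{|z|\leq1/5\}$, equal to the identity near the boundary, such that $s_1$ is the identity and $s_\tau(z)=\tau z$ for $|z|\leq 1/10$. Given $0<\delta<1$, choose a smooth $\rho\colon[0,1/5]\to[\delta,1]$ with $\rho=\delta$ on $[0,1/10]$, with $\rho=1$ near $1/5$, and with $|\rho'|\leq20$. Define
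\[
f=\begin{cases}
k+\delta U_k+u\circ\pr & \text{on } Z_k,\\
k+s_{\rho(|u(q)|)}(u(p))+u(q) & \text{on } (P\x P)_k\setminus(V\x V),\\
\wt\pi & \text{elsewhere.}
\end{cases}
\]
The formulas agree near the common boundaries of their domains. So $f$ is smooth, and for small $\delta$ it maps the modified copies of $P\x P$ into the interior of $A_m$.

There are no critical points in the second region. Indeed, if $p$ is not a ramification point then the derivative of $f$ in $p$ is invertible. If $p=p_i$ then $q\notin V$, so $z=u(q)$ is a local coordinate and
\[
f(p_i,q)=k+\rho(|z|)\,u(p_i)+z.
\]
The derivative in $z$ differs from the identity by at most $20/100$ in norm, and is invertible.

On the compact set $Z_k\setminus\bigcup_j\pr^{-1}(\inte D_j)$ the map $u\circ\pr$ is a submersion. The function $U_k$ does not depend on $\delta$, so $f$ is a submersion there when $\delta$ is small. Finally, on $Q\x D_j$ we have
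\[
f=k+u(p_j)+\delta u(p)+\zeta^2 .
\]
This is holomorphic in orientation preserving coordinates, with the $r$ non-degenerate critical points $(p_i,0)$. So there are $mr^2$ critical points in all. The critical values $k+u(p_j)+\delta u(p_i)$ are distinct for small $\delta$.

The singular fiber through $(p_i,0)$ meets $Q\x D_j$ in the curve
\[
\zeta^2=\delta\,\bigl(u(p_i)-u(p)\bigr).
\]
When $\delta<\epsilon$, the complement of the node in this curve is an unbranched double cover of $Q\setminus\{p_i\}$. The cover is connected, because $u(p_i)-u$ winds once around $0$ along each boundary circle of $Q$. Thus the two branches at the node are joined in the complement of the node, which means that the vanishing cycle does not separate.
\end{proof}

\subsection{Blocks with non-zero signature}
Write $\Gamma_g$ for the mapping class group of the closed surface of genus $g$, and $\Gamma_{g,1}$ for that of the surface $\Sig_{g,1}$ with one boundary component. A relation $\prod_{i=1}^d[\alpha_i,\beta_i]=1$ in the mapping class group of $V$ gives a block with monodromies $\alpha_i,\beta_i$ along the standard generators of $\pi_1(V)$.

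\begin{lem}\label{lem:blocks}
If $r$ is large enough, there are a one-holed torus $H\subset V$, a non-separating curve $\gamma\subset H$, and blocks $Z(e,n)$, for $e\in\{-1,0,1\}$ and $n\geq0$, such that:
\begin{enumerate}
\item $\sigma(Z(e,n))=4e$;
\item $Z(e,0)$ contains $H\x V$ as a product subbundle, compatibly with its boundary trivialization;
\item the monodromy group of $Z(e,n)$ is generated by that of $Z(e,0)$ and the $n$th power $t_\gamma^n$ of the Dehn twist about $\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Meyer \cite{Meyer} showed that for every $g\geq3$ there is a closed surface bundle over a surface with fiber genus $g$ and signature $4$. The signature depends only on the class of the bundle in $H_2(\Gamma_g;\Z)$. For large $g$ the map $H_2(\Gamma_{g,1};\Z)\to H_2(\Gamma_g;\Z)$ is an isomorphism \cite{Harer}. Hence for some $g$ and $g'$ there is a relation $\prod_{i=1}^{g'}[\alpha_i,\beta_i]=1$ in $\Gamma_{g,1}$ whose associated closed bundle has signature $4$. Reversing the orientation of the base gives a relation with signature $-4$, and the trivial relation has signature $0$.

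Take $r$ so that $d>\max(g,g')$, and embed $\Sig_{g,1}$ and $H$ disjointly in the interior of $V$. Define $Z(e,n)$ by using the relation of signature $4e$ on the first $g'$ pairs of generators, $(t_\gamma^n,1)$ on the last pair, and the identity on the others. For $n=0$ we choose all diffeomorphisms and isotopies to be supported in $\Sig_{g,1}$. This gives (2) and (3).

Capping the fiber and the base of a block with disks produces a closed bundle. The piece added is the same for every block, and for $V\x V$ the signature is zero both before and after. By Novikov additivity, capping therefore preserves the signature of any block. The closed bundle obtained from $Z(e,n)$ is built from the one of signature $4e$ by sums, along fibers and along sections of square zero, with products of surfaces and with the product of a circle and a mapping torus. These summands have signature zero, so Novikov additivity gives (1).
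\end{proof}

\section{Asphericity of the slabs}
We now forget the Lefschetz fibration and study the projection to the second factor of $\Sig\x\Sig$.

\begin{lem}\label{lem:aspherical}
For any blocks, $W=W(Z_1,\dots,Z_m)$ is aspherical.
\end{lem}

\begin{proof}
We will cut $W$ along four copies of $R\x S^1$, where $R$ is a connected surface with boundary, into three aspherical pieces. We will also check that each copy is $\pi_1$--injective in the pieces on both sides. A graph of aspherical spaces with injective edge homomorphisms is aspherical \cite[Theorem 1B.11]{Hatcher}, so this proves the lemma.

Let $\wt\Sig\to\Sig$ be the infinite cyclic cover on which $x$ lifts to a function $\wt x\colon\wt\Sig\to\R$. It is a chain of copies of the connected surface $\Sig\setminus\{x=1/2\}$. The critical values of $\wt x$ lie within $1/100$ of the integers. For $t\in\R$ put
\[
R_t=\wt x^{-1}[\,1/2-t,\ m+1/2-t\,].
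\]
When $t$ is within $1/5$ of an integer, $R_t$ is a compact connected subsurface. Its boundary circles are essential in $\wt\Sig$, because $y$ has degree $\pm1$ on each of them. So for these $t$ the inclusion $R_t\subset\wt\Sig$ is $\pi_1$--injective.

The projection $(p,q,h)\mapsto q$ and the projections of the blocks together give a map $\pr\colon W\to\Sig$. Cut $\Sig$ along the four circles $\{x=\pm1/5\}$. One piece is the connected surface $B=\{|x|\leq1/5\}$, which contains $V$ and has four boundary circles. The other two pieces $L$ and $L'$ are annuli, each identified with $[1/5,4/5]\x S^1$ by $(x,y)$. We name them so that $b\subset L$. Before $\wt N$ is removed and the blocks are inserted, the fiber of the slab over $q$ is $R_t$. Here $t$ is the lift of $x(q)$ to $[-1/5,1/5]$ if $q\in B$, and to $[1/5,4/5]$ if $q\in L\cup L'$. In particular the preimage of each cutting circle has the form $R_t\x S^1$.

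\smallskip
{\em The piece over $B$.} This piece misses $\wt N$. For $|t|\leq1/5$ the endpoints of the interval defining $R_t$ are regular values of $\wt x$, so the unmodified piece is a surface bundle over $B$. Inserting the blocks replaces subbundles over $V$ by other bundles. Thus $\pr^{-1}(B)$ is a bundle with aspherical fiber and base, and so is aspherical. Each boundary circle of $B$ is $\pi_1$--injective in $B$. Comparing the homotopy exact sequences of the bundles shows that its preimage is $\pi_1$--injective in $\pr^{-1}(B)$.

\smallskip
{\em The piece over $L'$.} This piece is $M'\x S^1$, where
\[
M'=\{(p,t)\in\wt\Sig\x[1/5,4/5]\ :\ p\in R_t\}
\]
is a compact 3--manifold with corners. Its projection to $\wt\Sig$ has image the connected surface $\wt x^{-1}[-3/10,\,m+3/10]$. The fibers of the projection are closed intervals, possibly points, whose endpoints vary continuously. So $M'$ is homotopy equivalent to that surface, and hence to a graph. The two ends $R_{1/5}$ and $R_{4/5}$ are $\pi_1$--injective in $M'$, since they remain so after projecting to $\wt\Sig$.

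\smallskip
{\em The piece over $L$.} The preimage of $a$ in $\wt\Sig$ is a line $\wt a$, which $\wt x$ maps diffeomorphically onto $\R$. The definition of $N$ does not involve $y(q)$. Therefore $\pr^{-1}(L)=M\x S^1$, where $M$ is the complement in $M'$ of a tubular neighborhood of the properly embedded arc
\[
\alpha=(\wt a\cap R_{1/4})\x\{1/4\}.
\]
The parallelogram $\{(p,t)\in M' : p\in\wt a,\ t\leq1/4\}$ is an embedded disk with one side equal to $\alpha$ and the other three in $\partial M'$. So $\alpha$ is boundary parallel, and $M$ is diffeomorphic to $M'$ with a 1--handle attached. Thus $M$ is also homotopy equivalent to a graph. Its two ends are $\pi_1$--injective because they are $\pi_1$--injective in the larger space $M'$.
\end{proof}

\section{Stein fillings}
We first state the result that turns our Lefschetz fibrations into Stein fillings. Let $f\colon W\to A$ be a Lefschetz fibration over a compact connected oriented surface with non-empty boundary. Suppose that the fiber $F$ is connected with one boundary component, and that the union of the boundaries of the fibers is identified with $A\x\partial F$. Then $\partial W$ is the union of the \dfn{spine} $A\x\partial F$ and the surface bundle $f^{-1}(\partial A)\to\partial A$. This decomposition is called a \dfn{spinal open book}. For the following lemma see \cite{BV1}, including its appendix by Lisi and Wendl, and also \cite{LVW}.

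\begin{lem}\label{lem:stein}
The spinal open book on $\partial W$ supports a contact structure, unique up to isotopy. If all vanishing cycles of $f$ are homologically non-trivial in the fiber, then $W$, with its corners rounded, is a Stein filling of this contact structure.
\end{lem}

Let $(Y_r,\xi_r)$ be the contact manifold supported by the spinal open book that $\wt\pi$ induces on $\partial W_1$. Its pages have genus $2r+1$ and its spine is an annulus times a circle.

\begin{thm}\label{thm:fill}
For every even $r\geq2$, every $m\geq1$ and any blocks $Z_1,\dots,Z_m$, the manifold $W=W(Z_1,\dots,Z_m)$ is an aspherical Stein filling of $(Y_r,\xi_r)$ with
\[
\chi(W)=mr^2, \qquad \sigma(W)=\sigma(Z_1)+\dots+\sigma(Z_m).
\]
\end{thm}

\begin{proof}
Asphericity is Lemma~\ref{lem:aspherical}. By Lemmas~\ref{lem:LF} and~\ref{lem:stein}, $W$ is a Stein filling of the contact structure supported by the spinal open book that $\wt\pi$ induces on $\partial W_m$.

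This spinal open book is isomorphic to the one on $\partial W_1$. On the surface bundle $\{h=1/2\}$ use the identity. On $\{h=m+1/2\}$ use the deck transformation that lowers $h$ by $m-1$. The trivialization of $N$ in Lemma~\ref{lem:product} identifies the spine with
\[
[1/2,m+1/2]\x\R/\Z\x\partial D^2,
\]
and in these coordinates the deck transformations only translate the first factor. So the two maps extend over the spine by reparametrizing the interval. Hence $W$ fills $(Y_r,\xi_r)$.

The base of $f$ is an annulus, so $\chi(W)$ is the number $mr^2$ of critical points.

The segments used to construct $\Sig$ are real, so complex conjugation on $T$ lifts to an orientation reversing diffeomorphism $\iota$ of $\Sig$. Composing with the covering involution if necessary, we may assume that $\iota$ preserves each of the two sheets outside $Q$. As $x\circ\iota=x$, the map $(p,q,h)\mapsto(p,\iota(q),h)$ preserves $\wt N$ and restricts to an orientation reversing diffeomorphism of $W_m$. Thus $\sigma(W_m)=0$. Since $\sigma(V\x V)=0$ as well, Novikov additivity gives the formula for $\sigma(W)$.
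\end{proof}

The smallest case is $r=2$ with trivial blocks. Then $\Sig$ has genus two, and the slabs $W_m$ are aspherical Stein fillings of $(Y_2,\xi_2)$ with $\chi=4m$ and $\sigma=0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $r$ as in Lemma~\ref{lem:blocks}, and let $(Y,\xi)=(Y_r,\xi_r)$ and $c=r^2$. Given $|j|\leq m$, choose $e_1,\dots,e_m\in\{-1,0,1\}$ with sum $j$, and set
\[
W^{(n)}=W\bigl(Z(e_1,n),\,Z(e_2,0),\dots,Z(e_m,0)\bigr).
\]
By Theorem~\ref{thm:fill}, each $W^{(n)}$ is an aspherical Stein filling of $(Y,\xi)$ with $\chi=cm$ and $\sigma=4j$. We distinguish infinitely many of them by their first integral homology.

The boundary of a block $Z$ is $(V\x\partial V)\cup(\partial V\x V)$, so $H_1(\partial Z)=H_1(V)\oplus H_1(V)$. The bundle $Z$ has a section. Hence $H_1(\partial Z)\to H_1(Z)$ is onto, and its kernel is spanned by the classes $\phi_*v-v$, with $v$ in the homology of the fiber and $\phi$ in the monodromy group. By Lemma~\ref{lem:blocks}(3), passing from $Z(e_1,0)$ to $Z(e_1,n)$ adds exactly the multiples of $n[\gamma]$ to this kernel. The complement of the first block does not depend on $n$, so the Mayer--Vietoris sequence gives
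\[
H_1(W^{(n)})\cong H_1(W^{(0)})/\langle n[\gamma]\rangle .
\]

Choose a closed 1--form on $\Sig$ that is supported in the interior of $H$ and has integral $1$ over $\gamma$. Pull it back to $W_m$ by $(p,q,h)\mapsto p$. By Lemma~\ref{lem:blocks}(2), its restriction to the complement of the blocks extends to a closed form on $W^{(0)}$. So $[\gamma]$ has infinite order in $H_1(W^{(0)})$, and order exactly $n$ in $H_1(W^{(n)})$ for $n\geq1$. The torsion subgroups of the groups $H_1(W^{(n)})$ therefore have unbounded order, and the $W^{(n)}$ realize infinitely many homotopy types.

For the last assertion, note that $H_1(V)$ injects into $H_1(W_1)$, as one sees by projecting to the first factor $\Sig$. The boundary of a Stein domain carries all of its first homology, so $b_1(Y_r)\geq r-2$. Hence the $Y_r$ include infinitely many different manifolds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sector}]
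Let $r$ be as above and $C=r^2/4$. Put $m=|j|+1$ and $m'=l-Cm\geq1$. Form the boundary sum of $W^{(n)}$ with the slab $W_{m'}$ constructed for $r=2$. This is a Stein filling of $(Y_r,\xi_r)\#(Y_2,\xi_2)$. It is homotopy equivalent to a wedge of two aspherical spaces, so it is aspherical. It has $\chi=mr^2+4m'-1=4l-1$ and $\sigma=4j$, and its first homology contains an element of order $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Keep the same $r$, take any $m>|j|$, and choose $e_1,\dots,e_m$ as before. Divide $\wt X$ by the translation $h\mapsto h+m$ and replace the $m$ copies of $V\x V$ with the blocks $Z(e_k,0)$. Call the result $X$. The projection $\pr$ makes $X$ a bundle over $\Sig$ whose fiber is an $m$--fold cyclic cover of $\Sig$. So $X$ is aspherical and $\chi(X)=mr^2$. As in the proof of Theorem~\ref{thm:fill}, $\sigma(X)=4j$.

The map $f$ of Lemma~\ref{lem:LF}, extended by $\wt\pi$ over $\wt N$, gives a Lefschetz fibration of $X$ over a torus. Its regular fiber $F$ has genus $2r+1$, all its fibers are irreducible, and the preimage $S'$ of $S$ is a section of square zero. The Thurston--Gompf construction \cite[Theorem 10.2.18 and its proof]{GS} provides a closed 2--form $\eta$ in the class $\PD[S']$ such that $t\eta+f^*\omega_0$ is symplectic, and positive on $F$, for all small $t>0$. Here $\omega_0$ is an area form of total area $1$ on the base. For small $t$ the section $S'$ is symplectic too, since $f^*\omega_0$ is positive on it.

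The torus $S'$ then has a symplectic product neighborhood $S'\x D^2$. Add to the symplectic form the pullback of a non-negative, compactly supported 2--form on $D^2$ with integral $1-t$. This deforms it through symplectic forms to a form $\omega$ with $[\omega]=\PD[F]+\PD[S']$. Thus $[\omega]$ is integral and $[\omega]^2=2$. By adjunction $K\cdot F=4r$ and $K\cdot S'=0$, so the theorem holds with $\kappa=4r$.
\end{proof}

\end{document}
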